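\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbf P}}
\def\OO{{\mathcal O}}
\def\F{\mathcal{F}}
\def\A{\mathcal{A}}
\def\HH{\mathcal{H}}
\def\PicX{{\rm Pic}^0(X)}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Chern classes and the Castelnuovo-de Franchis inequality]
{Chern classes and an elementary proof of the higher dimensional
Castelnuovo-de Franchis inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\setlength{\parskip}{.1 in}

\section{Introduction}

It goes back to Castelnuovo \cite{cast} and de Franchis \cite{defranchis} that a surface $X$
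with generically finite Albanese map either is fibered over a curve of genus at least $2$, or
satisfies
$$\chi(\omega_X)\ge q(X)-2.$$
Pareschi and Popa \cite{pp} extended this to all dimensions by means of the Evans-Griffith
Syzygy Theorem. In this note we prove their result with a Vandermonde determinant in place of
the Syzygy Theorem.

Manifolds are connected, and $X$ always has positive dimension. A compact K\"ahler manifold has
\emph{maximal Albanese dimension} when it has the same dimension as its Albanese image. If
moreover this image is not the whole Albanese torus, then the manifold is of \emph{Albanese
general type}, in the terminology of Catanese \cite{catanese}.

\begin{theoremalpha}[Pareschi-Popa]\label{cdf}
Suppose that a compact K\"ahler manifold $X$ of maximal Albanese dimension satisfies
$$\chi(\omega_X)<q(X)-\dim X.$$
Then there are a normal compact analytic variety $Y$ with $0<\dim Y<\dim X$, whose smooth
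models $\tilde Y$ are of Albanese general type, and a surjective morphism $X\to Y$ with
connected fibers. The choice can be made so that the $\tilde Y$ are also of general type and
have $\chi(\omega_{\tilde Y})>0$.
\end{theoremalpha}

As in \cite{pp}, this comes from an inequality with no numerical hypothesis.

\begin{theoremalpha}[Pareschi-Popa]\label{general}
For every compact K\"ahler manifold $X$ of maximal Albanese dimension there are a normal compact
analytic variety $Y$ with $0\le\dim Y<\dim X$, whose smooth models $\tilde Y$ have maximal
Albanese dimension, and a surjective morphism $X\to Y$ with connected fibers, such that
$$\chi(\omega_X)\ge \big(q(X)-\dim X\big)-\big(q(\tilde Y)-\dim\tilde Y\big).$$
\end{theoremalpha}

The properties required of $\tilde Y$ are bimeromorphically invariant, so it is enough to check
them on one model. Each $Y$ below is finite over a subvariety of a complex torus. We take for
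$\tilde Y$ a resolution obtained by blowing up; it is projective over the torus, hence K\"ahler.

Let us deduce Theorem \ref{cdf} right away. Under its hypothesis, Theorem \ref{general} gives
$q(\tilde Y)>\dim\tilde Y$. So $Y$ is not a point and $\tilde Y$ is of Albanese general type,
which is the first assertion.

For the second, consider the holomorphic maps from $X$ to complex tori whose image is not a
translate of a subtorus (in particular, not a point). Meromorphic maps from manifolds to tori
are holomorphic, so $X\dashrightarrow\tilde Y\to\Alb(\tilde Y)$ is such a map, and its image has
dimension less than $\dim X$. Choose such a map whose image $Z$ has the least possible
dimension, and let $X\to Y'\to Z$ be its Stein factorization. No subtorus of positive dimension
stabilizes $Z$, as dividing by it would contradict minimality. By Ueno's theorem (\cite{ueno},
Theorem 10.9), a subvariety of a torus with this property is of general type. Being generically
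finite over $Z$, the model $\tilde Y'$ is then of general type and of maximal Albanese
dimension. Its Albanese map is not onto, because $Z$ is not a translate of a subtorus. Finally
$$\chi(\omega_{\tilde Y'})\ge q(\tilde Y')-\dim\tilde Y'>0,$$
since otherwise the first assertion, applied to $\tilde Y'$, would produce a map of the kind
considered with image of dimension less than $\dim Z$. Thus $Y'$ has all the required
properties.

The inequality in Theorem \ref{general} is obtained from the following statement about
projective space.

\begin{theoremalpha}\label{rank}
Let $k,n\ge1$, and let
$$0\to\OO(-n)^{\oplus m_n}\to\cdots\to\OO(-1)^{\oplus m_1}\to\OO^{\oplus m_0}\to\F\to0$$
be an exact sequence of vector bundles on the complex projective space $\PP^{k-1}$, with
$m_n>0$. Then $\rk\F\ge k-n$.
\end{theoremalpha}

This bound is known as a consequence of the Evans-Griffith theorem \cite{eg}. Our contribution
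is the proof in \S2, which takes a few lines and uses only the Whitney formula and the vanishing
of Chern classes above the rank. In \S3 we apply the bound to the derivative complex of Green
and Lazarsfeld \cite{gl1}, \cite{gl2}, along the directions normal to one component of a
cohomological support locus. The one result we need from their theory is proved in the Appendix.
Altogether, Theorem \ref{general} is derived from textbook material on harmonic forms, analytic
spaces and Chern classes.

For comparison, the argument of \cite{pp} also rests on \cite{gl1} and \cite{gl2}. It uses in
addition the Fourier-Mukai transform, Grothendieck duality for complex manifolds, the
homological characterization of $k$-th syzygy sheaves, and the Syzygy Theorem. None of these
appears here. The closest earlier work, and the simplest proof known to us, is that of
Lazarsfeld and Popa (\cite{lp}, Theorem C(iii)). They prove $\chi(\omega_X)\ge q(X)-\dim X$
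under a stronger hypothesis, namely that $X$ has no non-trivial fibration over any variety of
maximal Albanese dimension. To do so they realize $\chi(\omega_X)$ as the rank of a bundle with
a linear resolution, and invoke the Evans-Griffith theorem for vector bundles, which in turn can
be deduced, following Ein, from Le Potier's vanishing theorem (see \cite{pag}, \S7.3). They also
record, as a separate constraint, that the Chern classes of their bundle vanish above its rank
(\cite{lp}, Theorem C(ii)). In these terms, what we observe is that this constraint already
implies the inequality.

The idea of placing the derivative complex on the projectivized normal space to a support locus
is due to Ein and Lazarsfeld, who credit discussions with Green. They use it when
$\chi(\omega_X)=0$ (\cite{el}, proof of Theorem 3), and Hacon and Pardini \cite{hp1}, \cite{hp2}
developed the method for $\chi(\omega_X)=1$. Our \S3 follows the argument of \cite{el}, which
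Theorem \ref{rank} makes available for every value of $\chi(\omega_X)$.

\section{Linear resolutions, Chern classes and the Vandermonde determinant}

The use of a Vandermonde matrix below is similar to that in the Herzog-K\"uhl equations for pure
resolutions \cite{hk}. Here the Chern roots of $\F$ enter the matrix together with the degrees
of the resolution.

\begin{proof}[Proof of Theorem \ref{rank}]
Set $r=\rk\F$, and write $H^*(\PP^{k-1},\ZZ)=\ZZ[t]/(t^k)$, with $t$ the hyperplane class. The
total Chern class of $\F$ is represented by a polynomial in $t$ of degree $s\le r$ with constant
term $1$. Factor it as $\prod_{i=1}^s(1-x_it)$, with $x_i\in\CC\setminus\{0\}$. By the Whitney
formula, in $\CC[[t]]$ we have
$$\prod_{i=1}^s(1-x_it)\equiv\prod_{j=1}^n(1-jt)^{(-1)^jm_j}\pmod{t^k}.$$
Taking logarithms and comparing the coefficients of $t^\ell$ gives
$$\sum_{i=1}^sx_i^\ell+\sum_{j=1}^n(-1)^{j+1}m_j\,j^\ell=0
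\qquad\text{for }1\le\ell\le k-1.$$
Let $z_1,\dots,z_N$ be the distinct numbers among $x_1,\dots,x_s,1,\dots,n$. They are non-zero,
and $N\le r+n$. Collecting terms, we get integers $e_\nu$, independent of $\ell$, with
\begin{equation}\label{powers}
e_1z_1^\ell+\cdots+e_Nz_N^\ell=0\qquad\text{for }1\le\ell\le k-1.
\end{equation}

The $e_\nu$ are not all zero. Indeed, $m_j>0$ for some odd $j$: take $j=n$ if $n$ is odd, and
otherwise $j=n-1$, noting that $m_{n-1}\ge m_n$ by exactness. As the $x_i$ all come with a plus
sign, the coefficient of $j^\ell$ in (\ref{powers}) is at least $m_j$.

On the other hand, the Vandermonde matrix $(z_\nu^\ell)_{1\le\ell,\nu\le N}$ is invertible. So
(\ref{powers}) cannot consist of $N$ or more equations, that is, $k\le N\le r+n$.
\end{proof}

\section{The derivative complex and the holomorphic Euler characteristic}

Let $X$ be a compact K\"ahler manifold of dimension $d$, and let $V=H^1(X,\OO_X)$ be the tangent
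space to $\PicX$. Each $\alpha\in\PicX$ carries a flat Hermitian metric, and we identify
$H^j(X,\alpha)$ with the space of harmonic $\alpha$-valued $(0,j)$-forms. By Hodge symmetry,
these are exactly the conjugates of the holomorphic $\alpha^{-1}$-valued $j$-forms. A product of
holomorphic forms is holomorphic, so wedging with $v\in V$ takes harmonic $(0,j)$-forms to
harmonic forms. This defines the \emph{derivative complex}
$$D(\alpha,v):\qquad 0\to H^0(X,\alpha)\xrightarrow{v\wedge}H^1(X,\alpha)
\xrightarrow{v\wedge}\cdots\xrightarrow{v\wedge}H^d(X,\alpha)\to0.$$

By the semicontinuity theorem, the locus
$$\Sigma=\{\alpha\in\PicX\mid H^j(X,\alpha)\ne0\text{ for some }j<d\}$$
is a closed analytic subset of $\PicX$. It contains $\OO_X$. Call $\alpha\in\Sigma$
\emph{general} if $\Sigma$ is smooth at $\alpha$ and all the functions $h^j$ are constant on
$\Sigma$ near $\alpha$. Every irreducible component has general points: among its points at
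which $\Sigma$ is smooth, take one where $\sum_jh^j$ is minimal, and use semicontinuity.

The following result of \cite{gl1} and \cite{gl2} appears in essentially this form in \cite{el},
Theorem 1.2. See the Appendix for a proof.

\begin{proposition}[Green-Lazarsfeld]\label{gl}
Let $S$ be an irreducible component of $\Sigma$, let $\alpha\in S$ be general, and let
$T\subseteq V$ be the tangent space to $S$ at $\alpha$. Then $S$ is a translate of a subtorus,
and:

\noindent
(i) for $v\in T$, all the maps in $D(\alpha,v)$ are zero;

\noindent
(ii) for $v\notin T$, the complex $D(\alpha,v)$ is exact in all degrees $j<d$.
\end{proposition}

Part (i) will provide the fibration, and part (ii) the inequality.

\begin{proof}[Proof of Theorem \ref{general}]
Fix any $S$, $\alpha$, $T$ as in the Proposition, and let $p$ be the least integer with
$H^p(X,\alpha)\ne0$. Thus $p<d$.

\noindent
\emph{The fibration.} The subtorus $\alpha^{-1}\otimes S$ is dual to a quotient $B$ of
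$\Alb(X)$. Pullback by the resulting map $f:X\to B$ identifies $H^0(B,\Omega^1_B)$ with the
conjugate space $\overline T\subseteq H^0(X,\Omega^1_X)$. Let $X\to Y\to B$ be the Stein
factorization of $f$. Then $Y$ is normal, and $\tilde Y$ has maximal Albanese dimension since it
is generically finite over $f(X)$. A non-zero holomorphic $1$-form on $B$ stays non-zero on $X$,
hence also on $\tilde Y$. Therefore
\begin{equation}\label{irregularity}
q(\tilde Y)\ge\dim T.
\end{equation}
Let $\beta$ be the conjugate of a non-zero element of $H^p(X,\alpha)$. By (i), we have
$\eta\wedge\beta=0$ as a form, for all $\eta\in\overline T$. At a general point $x\in X$ we have
$\beta(x)\ne0$, and the covectors $\eta(x)$ span a space of dimension $\rk df_x=\dim Y$. A
non-zero $p$-covector annihilated by several independent covectors is divisible by their
product, so
\begin{equation}\label{dimension}
\dim Y\le p<d.
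\end{equation}
In particular $T\ne V$: otherwise $f$ would be the Albanese map, whose image has dimension $d$.

\noindent
\emph{The inequality.} Choose a complement $W$ to $T$ in $V$, and put $k=\dim W\ge1$ and
$n=d-p\ge1$. On the space $\PP^{k-1}$ of lines in $W$, the inclusion
$\OO(-1)\subseteq W\otimes\OO$ and the wedge product give a complex
$$0\to H^p(X,\alpha)\otimes\OO(-n)\to\cdots\to H^{d-1}(X,\alpha)\otimes\OO(-1)
\to H^d(X,\alpha)\otimes\OO,$$
whose fiber at $[v]$ is $D(\alpha,v)$. By (ii), every fiber is exact except at the last term. So
the maps have constant rank, and the complex is a resolution of a vector bundle $\F$, with
$$\rk\F=(-1)^d\chi(\alpha)=(-1)^d\chi(\OO_X)=\chi(\omega_X).$$
Theorem \ref{rank} now gives
\begin{equation}\label{main}
\chi(\omega_X)\ge k-n=\big(q(X)-d\big)-\big(\dim T-p\big).
\end{equation}
This finishes the proof, since $\dim T-p\le q(\tilde Y)-\dim\tilde Y$ by (\ref{irregularity})
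and (\ref{dimension}).
\end{proof}

\section{Further remarks}

\noindent
{\bf The Generic Vanishing index.}
By Serre duality, $\Sigma$ is the union for $i>0$ of the loci
$V^i(\omega_X)=\{\alpha\mid H^i(X,\omega_X\otimes\alpha^{-1})\ne0\}$. In the proof above $S$ was
an arbitrary component of $\Sigma$; it has codimension $k$ and lies in $V^n(\omega_X)$. If $S$
is chosen through the origin, (\ref{main}) yields
$$\chi(\omega_X)\ge\min_{i>0}\,\{\codim_0V^i(\omega_X)-i\}.$$
So we also recover the bound by the local Generic Vanishing index in \cite{pp}, Corollary 4.1.

\noindent
{\bf The scope of the method.}
The passage to projective space is possible because $D(\alpha,v)$ is linear in $v$ and computes
the nearby cohomology, which is a Hodge-theoretic fact. Pareschi and Popa also bound the Euler
characteristic of more general coherent sheaves, in any characteristic (\cite{pp}, Theorem 3.3).
We neither use nor reprove that result, and the same goes for their vanishing theorem for the
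higher direct images of the Poincar\'e bundle.

\section{Appendix: the Green-Lazarsfeld theorem}

We prove Proposition \ref{gl}, keeping the notation of \S3. For $\alpha\in\PicX$ and $v\in V$,
let $\alpha_v$ be the smooth line bundle underlying $\alpha$, with the holomorphic structure
$\bar\partial_v=\bar\partial+v\wedge$. Thus $\alpha_v=\alpha\otimes\exp(v)$, where
$\exp:V\to\PicX$ is the universal covering homomorphism, suitably normalized.

The next statement is a form of \cite{gl2}, Corollary 3.3; see also \cite{ch} for a treatment
through harmonic theory. We obtain it by the standard device of perturbing a contracting
homotopy.

\begin{lemma}\label{linear}
Fix $\alpha\in\PicX$. For all $v$ in a neighborhood of $0\in V$ and all $j$,
$$H^j(X,\alpha_v)\cong H^j\big(D(\alpha,v)\big).$$
\end{lemma}
\begin{proof}
Let $\A$ be the graded space of smooth $\alpha$-valued $(0,\bullet)$-forms, and $\HH$ the
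subspace of harmonic forms. The complex $(\A,\bar\partial_v)$ computes the cohomology of
$\alpha_v$, and $\HH$ is a subcomplex, equal to $D(\alpha,v)$. We must show that $\A/\HH$ is
acyclic.

Let $\Pi$ be the harmonic projection, $G$ the Green operator, and $K=\bar\partial^*G$. Then
$K\HH=0$ and $\bar\partial K+K\bar\partial=1-\Pi$. Writing $Ru=v\wedge Ku+K(v\wedge u)$, we get
\begin{equation}\label{homotopy}
\bar\partial_vK+K\bar\partial_v=1+R-\Pi.
\end{equation}
The operator $K$ is bounded on $L^2$, so for small $v$ the norm of $R$ is less than $1$, and
$1+R$ is invertible on $L^2$. Moreover $K$, and hence $R$, raises Sobolev regularity by one. If
$(1+R)u$ is smooth, the identity $u=(1+R)u-Ru$ therefore shows inductively that $u$ is smooth.
So $1+R$ is bijective on $\A$. It is the identity on $\HH$, because $K\HH=0$ and
$v\wedge\HH\subseteq\HH$. Hence it is bijective on $\A/\HH$. Now $K$ descends to $\A/\HH$, where
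$\Pi$ acts as zero. By (\ref{homotopy}), $1+R$ is a null-homotopic automorphism of this complex,
which is therefore acyclic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gl}]
Let $C$ be the set of $v\in V$ for which $D(\alpha,v)$ fails to be exact in some degree $j<d$.
It contains $0$ and is stable under multiplication by scalars. By Lemma \ref{linear}, a small
$v$ lies in $C$ if and only if $\alpha_v\in\Sigma$, or equivalently $\alpha_v\in S$. So near $0$
the cone $C$ is a submanifold with tangent space $T$. Every line through $0$ contained in $C$
lies in this tangent space, so $C\subseteq T$. Having the same dimension, $C$ contains a
neighborhood of $0$ in $T$, and scaling gives $C=T$. This proves (ii).

For small $v\in T$ we have $\alpha_v\in S$, so $h^j(\alpha_v)=h^j(\alpha)$ for all $j$. By Lemma
\ref{linear}, the cohomology groups of $D(\alpha,v)$ then have the same dimensions as its terms,
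so its maps vanish. By linearity in $v$, this proves (i).

Finally, the set of $v\in T$ with $\alpha_v\in S$ is analytic and contains a neighborhood of
$0$, so it is all of $T$. Thus the subgroup $\exp(T)$ is contained in the closed set
$\alpha^{-1}\otimes S$, and coincides with it near the origin. A locally closed subgroup is
closed, so $\exp(T)$ is a subtorus. It equals $\alpha^{-1}\otimes S$ because $S$ is irreducible.
\end{proof}

\begin{thebibliography}{HP2}

\bibitem[Cas]{cast} G. Castelnuovo, \emph{Sulle superficie aventi il genere aritmetico
negativo}, Rend. Circ. Mat. Palermo \textbf{20} (1905), 55--60.

\bibitem[Cat]{catanese} F. Catanese, \emph{Moduli and classification of irregular Kaehler
manifolds (and algebraic varieties) with Albanese general type fibrations}, Invent. Math.
\textbf{104} (1991), 263--289.

\bibitem[CH]{ch} H. Clemens and C. Hacon, \emph{Deformations of the trivial line bundle and
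vanishing theorems}, Amer. J. Math. \textbf{124} (2002), 769--815; arXiv:math/0011244.

\bibitem[dF]{defranchis} M. de Franchis, \emph{Sulle superficie algebriche le quali contengono
un fascio irrazionale di curve}, Rend. Circ. Mat. Palermo \textbf{20} (1905), 49--54.

\bibitem[EL]{el} L. Ein and R. Lazarsfeld, \emph{Singularities of theta divisors and the
birational geometry of irregular varieties}, J. Amer. Math. Soc. \textbf{10} (1997), 243--258;
arXiv:alg-geom/9603017.

\bibitem[EG]{eg} E. G. Evans and P. Griffith, \emph{The syzygy problem}, Ann. of Math.
\textbf{114} (1981), 323--333.

\bibitem[GL1]{gl1} M. Green and R. Lazarsfeld, \emph{Deformation theory, generic vanishing
theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90}
(1987), 389--407.

\bibitem[GL2]{gl2} M. Green and R. Lazarsfeld, \emph{Higher obstructions to deforming cohomology
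groups of line bundles}, J. Amer. Math. Soc. \textbf{4} (1991), 87--103.

\bibitem[HP1]{hp1} C. Hacon and R. Pardini, \emph{Surfaces with $p_g=q=3$}, Trans. Amer. Math.
Soc. \textbf{354} (2002), 2631--2638.

\bibitem[HP2]{hp2} C. Hacon and R. Pardini, \emph{Birational characterization of products of
curves of genus $2$}, Math. Res. Lett. \textbf{12} (2005), 129--140.

\bibitem[HK]{hk} J. Herzog and M. K\"uhl, \emph{On the Betti numbers of finite pure and linear
resolutions}, Comm. Algebra \textbf{12} (1984), 1627--1646.

\bibitem[La]{pag} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[LP]{lp} R. Lazarsfeld and M. Popa, \emph{Derivative complex, BGG correspondence, and
numerical inequalities for compact K\"ahler manifolds}, Invent. Math. \textbf{182} (2010),
605--633; arXiv:0907.0651.

\bibitem[PP]{pp} G. Pareschi and M. Popa, \emph{Strong generic vanishing and a
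higher-dimensional Castelnuovo-de Franchis inequality}, Duke Math. J. \textbf{150} (2009),
269--285; arXiv:0808.2444.

\bibitem[Ue]{ueno} K. Ueno, \emph{Classification theory of algebraic varieties and compact
complex spaces}, Lecture Notes in Math. \textbf{439}, Springer, 1975.

\end{thebibliography}

\end{document}
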